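# A two-point proof that Hitchin's connection exists and is flat

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the spaces of generalized theta functions, in any rank and degree, carry a canonical flat projective connection over any family of curves of genus at least three. We attach one explicit second-order operator to a point of the curve. As the point moves, the operator varies as a quadratic differential, and this defines the connection. The operators at two distinct points commute, and this gives flatness.

## 1. Introduction

Let $L$ be a line bundle of degree $d$ on a compact Riemann surface $X$ of genus $g$. Let $SU(r,L)$ be the moduli space of semistable bundles of rank $r$ and determinant $L$, and let $\theta$ be the ample generator of its Picard group.

Suppose that $(X,L)$ varies in a holomorphic family over a complex manifold $Y$. For $k\ge0$, the spaces $H^0(SU(r,L),\theta^k)$ form a vector bundle $\mathcal V$ locally on $Y$. Its projectivization $\mathbb P\mathcal V$ is defined globally.

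**Theorem 1.** *Let $g,r\ge2$, $d\in\mathbb Z$ and $k\ge0$, excluding the case where $g=r=2$ and $d$ is even. Then $\mathbb P\mathcal V$ has a canonical flat holomorphic connection, compatible with base change and with isomorphisms of families.*

This contains the main theorem of Ran [Ran, Corollaries 12.2 and 12.2 bis], including flatness, which assumes $g\ge3$. Negative powers of $\theta$ have no sections, so every line bundle on $SU(r,L)$ is covered. Section 6 identifies the connection with Hitchin's.

### Earlier proofs

The connection is due to Hitchin [Hi] and to Axelrod, Della Pietra and Witten [ADW]. There are two main lines of proof.

The first is cohomological and goes back to Welters [We]. Hitchin obtains a heat operator by cancelling an obstruction class. He proves flatness using his integrable system and the absence of vector fields on the moduli space. Algebraic treatments include [Fa, vGdJ, Ran, BBMP, Ou]. Ran's uses Jacobi complexes and Lie atoms, and [BBMP] uses the trace complex. Andersen and Gammelgaard [AG] replace the integrable system by a Kähler curvature computation, and still use the absence of vector fields.

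The second comes from conformal field theory. Tsuchiya, Ueno and Yamada [TUY] construct a connection on conformal blocks, which is transferred to theta functions by [BL, La]. The most direct proof of this kind that I know is that of Ben-Zvi and Frenkel [BZF]; see also [BK]. They use the Segal–Sugawara construction to embed the Virasoro vertex algebra in the Virasoro–Kac–Moody vertex algebra. They then localize both algebras and prove that the embedding descends to sheaves of twisted differential operators.

### What is new

The contribution is the proof. After two standard lemmas, which we prove in full, it has two steps.

1. **Existence.** A table of five commutators shows that the Sugawara operator at a point $p$, applied to a section $s$ and corrected by a Schwarzian derivative, is a holomorphic quadratic differential in $p$. It is therefore a cotangent vector to the moduli of curves. We define $Ds$ to be this cotangent vector.
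2. **Flatness.** The Sugawara operators at distinct points commute. Expanding their commutator gives the curvature of $D$, up to a scalar.

Compared with the first line of proof, this removes the obstruction classes, the integrable system, and the vanishing theorems for $H^0(T)$ and $H^1(\mathcal O)$ on the moduli space. Compared with the second, it removes the infinite Sugawara sums and their Virasoro relations, vertex algebras, localization and conformal blocks. We also need not prove that vector fields on the punctured curve act by scalars. The coprime and non-coprime cases are treated together.

The ingredients have the following sources. Lemmas 3 and 4 are forms of the infinitesimal uniformization of [ADKP, BS], using the semi-infinite wedge [KR]. The operator is the one underlying [BZF]. That the stress tensor gives the connection is the principle of Friedan and Shenker [FS], and Felder [Fe] derives its Schwarzian law at a moving point. Commutativity at distinct points is the locality principle of conformal field theory; compare [TW, Proposition 5.5]. To my knowledge, Theorem 1 has not previously been proved by these two steps alone.

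## 2. The local statement, and regluing at two points

Put $G=PGL_r$ and $\mathfrak g=\mathfrak{sl}_r$, with Killing form $(x,y)=\operatorname{tr}(\operatorname{ad}x\operatorname{ad}y)$. We write $K$ for the canonical bundle of a curve, or the relative canonical bundle of a family of curves.

A **chart** consists of the following data.

- A family $C\to B$ of curves of genus $g\ge2$ over a complex manifold, whose Kodaira–Spencer maps $T_bB\to H^1(C_b,T_{C_b})$ are bijective.
- A submersion $\pi:Z\to B$ and a principal $G$-bundle $P$ on $C\times_BZ$. For each $m\in Z$, we require that $H^0(\operatorname{ad}P_m)=0$ and that the Kodaira–Spencer map $T_{Z/B,m}\to H^1(\operatorname{ad}P_m)$ is bijective.
- A line bundle $\mathcal L$ on $Z$ with an isomorphism $\mathcal L^{l}\cong(\det T_{Z/B})^{\lambda l}$, where $l>0$ and $\lambda l$ are integers and $\lambda\ne-\frac12$.

Locally on $B$, the family $C$ has a *projective structure*: an atlas of fibre coordinates related by Möbius transformations. Indeed, the Schwarzian derivatives of any atlas form a cocycle with values in $K^2$, and $H^1(C_b,K^2)=0$. Two projective structures differ by a family of holomorphic quadratic differentials.

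**Theorem 2.** *A chart with a projective structure determines, compatibly with isomorphisms and restriction, a differential operator $D:\mathcal L\to\mathcal L\otimes\pi^*\Omega^1_B$ with the following properties.*

1. *$D(fs)=fDs+s\otimes df$ for $f\in\mathcal O_B$.*
2. *If $D=\sum D_\mu\,dt_\mu$ in local coordinates on $B$, then each $[D_\mu,D_\nu]$ is multiplication by a function on $B$.*
3. *Changing the projective structure changes $D$ by a one-form on $B$.*

Sections 2–4 prove this theorem.

### Framings and motions

Let $\hat Z$ be the space whose points consist of:

- a point $m\in Z$;
- two distinct points $p_1,p_2$ of the curve $C_{\pi(m)}$;
- at each $p_i$, a *framing*: a formal coordinate $z_i$ centred at $p_i$ and a formal trivialization of $P_m$.

This is an inverse limit of manifolds of finite jets. Its structure sheaf $\mathcal O$ consists of holomorphic functions that locally depend on a finite jet. Define $\hat B$ over $B$ in the same way, without the bundle. We use the same notation for an object and its pullback to $\hat Z$.

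Let
$$\mathfrak a=\mathbb C((z))\partial_z\ltimes\mathfrak g((z)),\qquad \mathfrak a_+=\mathbb C[[z]]\partial_z\ltimes\mathfrak g[[z]].$$
We identify $\mathfrak a$ with the invariant vector fields on the trivial $G$-bundle over the formal punctured disc, through their action $f\partial_z+\operatorname{ad}x$ on the adjoint bundle. The elements $\ell_j=-z^{j+1}\partial_z$ and $x_j=z^jx$, for $x\in\mathfrak g$, have *degree* $j$. They satisfy
$$[\ell_i,\ell_j]=(i-j)\ell_{i+j},\qquad [\ell_i,x_j]=-j\,x_{i+j},\qquad [x_i,y_j]=[x,y]_{i+j}.\tag{1}$$

A **motion** at a point of $\hat Z$ is a tangent vector $\delta$ together with a $G$-invariant meromorphic lift of $\delta$ along the fibre $P_m$ of $P\times_Z\hat Z\to\hat Z$. Poles are allowed only over $p_1,p_2$. In the framing at $p_i$, the lift has the form $\delta+a_i$ with $a_i\in\mathfrak a$. We call $a=(a_1,a_2)\in\mathfrak a^2$ its *expansion*.

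**Lemma 3.** *At every point of $\hat Z$, each $a\in\mathfrak a^2$ is the expansion of exactly one motion. The resulting tangent vectors form a holomorphic vector field $\delta_a$, and:*

(a) *$[\delta_a,\delta_b]=\delta_{[a,b]}$.*

(b) *The $\delta_a$ with $a\in\mathfrak a_+^2$ are the infinitesimal changes of the points and framings. Their motions kill functions and sections of $\operatorname{ad}P$ pulled back from $C\times_BZ$.*

(c) *The field $\delta_a$ preserves $\mathcal O_{\hat B}$, and kills it if $a$ has no $\partial_z$-part.*

*Proof.* A lift of $\delta$ is the same as a lift to $P$ of its image $v\in T_mZ$. If $v=0$, we can take the zero lift, which kills pullbacks. Its expansion is the infinitesimal change of the two framings, with the constant coefficients of $\partial_z$ recording the displacement of the points. This identifies the tangent spaces to the fibres of $\hat Z\to Z$ with $\mathfrak a_+^2$.

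It remains to show that taking polar parts is a bijection from meromorphic lifts of vectors $v\in T_mZ$ to $\mathfrak a^2/\mathfrak a_+^2$. Put $X=C_{\pi(m)}$, and let
$$0\to\operatorname{ad}P_m\to\mathcal A\to T_X\to0$$
be the Atiyah sequence. The chart conditions imply that $H^0(\mathcal A)=0$ and that the Kodaira–Spencer map $T_mZ\to H^1(\mathcal A)$ is bijective.

Write $\Gamma$ for the meromorphic sections of $\mathcal A$ with poles only at $p_1,p_2$. Every $v$ has a meromorphic lift, because $H^1(\mathcal A(Np_1))=0$ for large $N$. The polar parts of this lift represent the Kodaira–Spencer class of $v$, with a suitable sign convention. So we have a commutative diagram with exact rows:
$$\begin{array}{ccccccccc}
0&\to&\Gamma&\to&\{\text{meromorphic lifts}\}&\to&T_mZ&\to&0\\
&&\|&&\downarrow&&\downarrow{\scriptstyle\cong}\\
0&\to&\Gamma&\to&\mathfrak a^2/\mathfrak a_+^2&\to&H^1(\mathcal A)&\to&0.
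\end{array}$$
The middle arrow is therefore bijective. This proves existence, uniqueness and (b).

With a large fixed bound on the pole order, this is a diagram of holomorphic vector bundles. Each coefficient of an expansion involves only a finite jet of the framing. Hence $\delta_a$ and its lift depend holomorphically on the point of $\hat Z$.

Since $a$ and $b$ are constant on $\hat Z$, the bracket of their motions has the form $[\delta_a,\delta_b]+[a,b]$. Uniqueness gives (a).

Finally, a motion projects to a motion of the curve, whose expansion is the $\partial_z$-part of $a$. The same uniqueness statement on $\hat B$, with $G$ trivial, gives (c). ∎

Let $\xi_i$ be the vector field given by $\ell_{-2}$ at $p_i$ and $0$ at the other point. By the diagram, its image in $T_bB=H^1(T_X)$ is the class of $-z_i^{-1}\partial_{z_i}$, the Schiffer variation at $p_i$.

For a quadratic differential $q$, write $q|_i$ for the value of $q/dz_i^2$ at $p_i$. Serre duality identifies $T_b^*B$ with $H^0(X,K^2)$ by residues. We choose its sign so that the basis $q_\mu$ corresponding to $dt_\mu$ satisfies
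$$\xi_i(t_\mu)=q_\mu|_i.\tag{2}$$

## 3. The action on the line bundle

Put $U=\mathfrak g((z))^2$ and $U_N=(z^N\mathfrak g[[z]])^2$. The algebra $\mathfrak a^2$ acts on $U$.

**Lemma 4.** *For Laurent polynomials $a\in\mathfrak a^2$, the fields $\delta_a$ lift, linearly and naturally, to first-order operators $\rho(a)$ on $\mathcal L$ over $\hat Z$, such that:*

(a) *If $a\in\mathfrak a_+^2$, then $\rho(a)$ kills sections pulled back from $Z$.*

(b) *For homogeneous $a,b$,*
$$[\rho(a),\rho(b)]=\rho([a,b])+\lambda\gamma(a,b).$$
*Here $\gamma(a,b)=0$ unless $\deg a+\deg b=0$, and*
$$\gamma(a,b)=\operatorname{tr}(ab\mid U_0/U_j)\quad\text{if }\deg a=-\deg b=j\ge0.$$

*Proof.* By the Leibniz rule, lifts of a vector field to a line bundle correspond bijectively to lifts to any nonzero power of that bundle. This correspondence preserves commutators and multiplies scalar operators by the exponent. So it suffices to treat $\mathcal L=\det T_{Z/B}$, with $\lambda=1$.

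*Operators on wedges.* Let
$$F=\varinjlim_N\ \textstyle\bigwedge^\bullet(U/U_N)\otimes\det(U_0/U_N)^{-1},$$
where the transition maps wedge with $\det(U_N/U_{N+1})$. Concretely, $F$ is spanned by expressions $h_1\wedge\dots\wedge h_i\wedge|N\rangle$, where $|N\rangle$ is the wedge of all basis monomials of degree at least $N$. The *charge* of this expression is $i-\dim(U_0/U_N)$.

A homogeneous $a$ acts on $F$ by the Leibniz rule, giving a charge-preserving operator $\hat a$. If $\deg a\ne0$, only finitely many terms are nonzero. If $\deg a=0$, we set $\hat a|N\rangle=-\operatorname{tr}(a\mid U_0/U_N)|N\rangle$, which is compatible with the transition maps. In either case,
$$[\hat a,\,h\wedge]=(ah)\wedge.\tag{3}$$

By (3), the operator $[\hat a,\hat b]-\widehat{[a,b]}$ commutes with every $h\wedge$. Among vectors of its charge, $|N\rangle$ is, up to scale, the only one killed by $h\wedge$ for all $h\in U_N$. So this operator multiplies $|N\rangle$ by a scalar. The scalar is independent of $N$, because $|N\rangle$ is obtained from $|N+1\rangle$ by wedging. The operator is thus a scalar $\gamma(a,b)$ on all of $F$.

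The operator shifts total $z$-degree by $\deg a+\deg b$, so it vanishes unless that sum is zero. If $\deg a=-\deg b=j\ge0$, then
$$\gamma(a,b)|0\rangle=\hat a\hat b|0\rangle.$$
Here $\hat b$ lowers one factor of degree less than $j$. The operator $\hat a$ must raise that same factor, since raising any other produces a repeated factor. The result is the stated trace.

*Passing to the determinant.* Let $\mathcal U$ and $\mathcal U_N$ be the versions of $U$ and $U_N$ with coefficients in $\mathcal O$. Let $\mathcal W\subset\mathcal U$ consist of the expansions of sections of $\operatorname{ad}P$ with poles only at $p_1,p_2$. The quotient
$$\mathcal R_N=\mathcal U/(\mathcal W+\mathcal U_N)$$
is the vector bundle with fibres $H^1(\operatorname{ad}P_m(-Np_1-Np_2))$. Since $H^0(\operatorname{ad}P_m)=0$, there is an exact sequence
$$0\to\mathcal O\otimes U_0/U_N\to\mathcal R_N\to\mathcal R_0=T_{Z/B}\to0.$$

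Dividing $\bigwedge^\bullet(\mathcal U/\mathcal U_N)$ by the ideal generated by $\mathcal W$ gives $\bigwedge^\bullet\mathcal R_N$. Put $\mathcal F=\mathcal O\otimes F$. The part of $\mathcal F/(\mathcal W\wedge\mathcal F)$ of charge $\operatorname{rk}T_{Z/B}$ is then
$$\varinjlim_N\ \det\mathcal R_N\otimes\det(U_0/U_N)^{-1}=\det T_{Z/B}.$$

A motion acts on meromorphic sections of $\operatorname{ad}P$, so $(\delta_a+a)\mathcal W\subset\mathcal W$. By (3), the operator $\delta_a+\hat a$ on $\mathcal F$ preserves $\mathcal W\wedge\mathcal F$. Let $\rho(a)$ be the induced operator on $\det T_{Z/B}$. Part (b) follows from Lemma 3(a) and the computation of $\gamma$.

If $a\in\mathfrak a_+^2$, then $\hat a|0\rangle=0$. Taking $N=0$, we see that $\rho(a)$ is induced by the action of the pole-free motion on the cohomology bundle $\mathcal R_0$. By Lemma 3(b), this motion kills Čech cocycles pulled back from $C\times_BZ$. This proves (a). ∎

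From now on we write $a$ for $\rho(a)$. For elements at the same point, the trace formula gives
$$\gamma(x_1,y_{-1})=(x,y),\qquad\gamma(\ell_1,x_{-1})=\operatorname{tr}\operatorname{ad}x=0,\qquad\gamma(\ell_2,\ell_{-2})=-\dim\mathfrak g.\tag{4}$$
If $a$ and $b$ sit at different points, then $ab=ba=0$ on $U$. Hence **operators at different points commute**.

## 4. Proof of Theorem 2

Let $e^\alpha$ be an orthonormal basis of $\mathfrak g$. At the point $p_i$, put
$$S_i=\ell_{-2}-\frac1{1+2\lambda}\,\Delta,\qquad \Delta=\sum_\alpha e^\alpha_{-1}e^\alpha_{-1}.$$

### Five commutators

Work at $p_1$, and let $s$ be a section of $\mathcal L$ on an open subset of $Z$. By Lemma 4(a), $s$ is killed by $x_j$ for $j\ge0$ and by $\ell_j$ for $j\ge-1$. Relations (1) and (4) give the following table.

| $a$ | $a\,\ell_{-2}s$ | $a\,\Delta s$ |
|---|---|---|
| $x_0$ | $0$ | $0$ |
| $x_1$ | $x_{-1}s$ | $(1+2\lambda)\,x_{-1}s$ |
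| $\ell_0$ | $2\ell_{-2}s$ | $2\Delta s$ |
| $\ell_1$ | $3\ell_{-1}s=0$ | $\sum e^\alpha_0e^\alpha_{-1}s=0$ |
| $\ell_2$ | $-\lambda(\dim\mathfrak g)\,s$ | $\sum e^\alpha_1e^\alpha_{-1}s=\lambda(\dim\mathfrak g)\,s$ |

The first row uses the invariance of $\sum e^\alpha\otimes e^\alpha$. For the second row,
$$x_1\Delta s=\sum_\alpha\Big([[x,e^\alpha],e^\alpha]_{-1}+2\lambda(x,e^\alpha)e^\alpha_{-1}\Big)s=(1+2\lambda)\,x_{-1}s.$$
Here $\sum(\operatorname{ad}e^\alpha)^2=1$, because it is a scalar by Schur's lemma and has trace $\dim\mathfrak g$.

Thus $x_0$, $x_1$ and $\ell_1$ kill $S_1s$, while
$$\ell_0S_1s=2S_1s,\qquad \ell_2S_1s=cs,\qquad c=-\frac{2\lambda(1+\lambda)}{1+2\lambda}\dim\mathfrak g.$$

We remove the term $cs$ using the projective structure. Let $w$ be a projective coordinate near $p_i$, and let $\sigma_i\in\mathcal O_{\hat B}$ be the value at $p_i$ of the Schwarzian derivative $\{w,z_i\}$.

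By Lemma 3(b), for $j\ge0$ the field $\delta_{\ell_j}$ changes the series $w(z)$ to $w(z+\varepsilon v)$, where $v=z^{j+1}$. By the chain rule, the coefficient $f(z)$ of a quadratic differential varies by $vf'+2v'f$. The Schwarzian varies by the same rule with the extra term $v'''$. Evaluating at $z=0$ gives:

| | $\delta_{\ell_0}$ | $\delta_{\ell_2}$ | other $\delta_{\ell_j}$, $j>0$ |
|---|---|---|---|
| $q\vert_1$ | $2\,q\vert_1$ | $0$ | $0$ |
| $\sigma_1$ | $2\sigma_1$ | $6$ | $0$ |

Both functions are killed by every $\delta_{x_j}$. Put
$$Q_i=S_i-\tfrac c6\,\sigma_i.$$
Then $x_0,x_1,\ell_1,\ell_2$ all kill $Q_1s$. The $x_1$ generate all $x_j$ with $j\ge1$, and $\ell_1,\ell_2$ generate all $\ell_j$ with $j\ge1$. Therefore
$$x_jQ_1s=0\quad(j\ge0),\qquad \ell_jQ_1s=0\quad(j\ge1),\qquad\ell_0Q_1s=2Q_1s.\tag{5}$$

### Existence

The function $q|_1$ also satisfies the equations (5). Moreover, the copy of $\mathfrak a_+$ at $p_2$ kills $Q_1s$, because it commutes with $S_1$ and kills both $\sigma_1$ and $s$.

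Take a local nonvanishing quadratic differential $q$. It follows that $Q_1s/(q|_1)$ is constant along the fibres of the map $\hat Z\to C\times_BZ$ that remembers only $(p_1,m)$. These fibres are connected. Hence $(Q_1s)\,dz_1^2$ descends to a holomorphic section of $\mathcal L\otimes K^2$, defined on the whole curve over each $m$ in the domain of $s$.

Expand this section in the basis $q_\mu$ as $\sum(D_\mu s)\,q_\mu$. This defines $D$. By (2) and the symmetry of the construction in the two points,
$$Q_is=\sum_\mu\xi_i(t_\mu)\,D_\mu s\qquad(i=1,2).\tag{6}$$
Like $Q_i$, the $D_\mu$ are differential operators of order at most two.

By Lemma 3(c), for every section $u$ of $\mathcal L$ over $\hat Z$ and every $f\in\mathcal O_{\hat B}$,
$$Q_i(fu)=fQ_iu+\xi_i(f)\,u.\tag{7}$$
Taking $f\in\mathcal O_B$ gives property 1. A change of projective structure adds $q|_i$ to $\sigma_i$, for a family $q$ of holomorphic quadratic differentials. It therefore adds the one-form $-\frac c6q$ to $D$. This is property 3.

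### Flatness

Each $D_\nu s$ is again a section on $Z$, and $\xi_2(t_\nu)\in\mathcal O_{\hat B}$. So (6) and (7) give
$$Q_1Q_2s=\sum_\nu(\xi_1\xi_2t_\nu)\,D_\nu s+\sum_{\mu,\nu}\xi_1(t_\mu)\,\xi_2(t_\nu)\,D_\mu D_\nu s.$$
Subtract the same formula with the two points exchanged. Operators at different points commute, so $[\xi_1,\xi_2]=0$ and $[S_1,S_2]=0$. We obtain
$$\sum_{\mu,\nu}q_\mu|_1\;q_\nu|_2\;[D_\mu,D_\nu]s=[Q_1,Q_2]s=\tfrac c6\,(\xi_2\sigma_1-\xi_1\sigma_2)\,s.\tag{8}$$
By Lemma 3(c), the coefficient on the right is a function on $\hat B$. It does not depend on the bundle or on $s$.

Take two disjoint discs in $C_b$. A nonzero holomorphic quadratic differential cannot vanish on a disc. So each disc contains $3g-3$ points at which the evaluation matrix of the $q_\mu$ is invertible. Extend these points, with local coordinates, over a neighbourhood of $b$.

Evaluate (8) with $p_1$ in the first set and $p_2$ in the second, and invert the two matrices. This gives $[D_\mu,D_\nu]s=f_{\mu\nu}s$, with $f_{\mu\nu}\in\mathcal O_B$ independent of $s$. This is property 2. ∎

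## 5. Proof of Theorem 1

We use the following standard facts about the moduli spaces [Se, Si, DN]. Put $n=\gcd(r,d)$.

**(F1)** The spaces $SU(r,L)$ form flat proper families, compatibly with base change. The stable locus is smooth over the base and carries a universal $PGL_r$-bundle $P$. It satisfies $H^0(\operatorname{ad}P_m)=0$, and the Kodaira–Spencer map identifies its relative tangent spaces with $H^1(\operatorname{ad}P_m)$. Under the hypotheses of Theorem 1, its complement has codimension at least two in every fibre.

**(F2)** Each $SU(r,L)$ is an irreducible normal Gorenstein variety, with Picard group $\mathbb Z\theta$ and dualizing sheaf $\theta^{-2n}$. Locally on the base of a family, $\theta$ extends to the family.

**(F3)** For $k\ge0$, the direct image $\mathcal V$ of $\theta^k$ is locally free and commutes with base change.

Fact (F3) is presupposed in the statement of the theorem. It follows from (F2) and Kodaira vanishing, since the singularities are rational.

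### Kuranishi families

Let $C\to B$ be a small Kuranishi family of curves, with a line bundle $L_B$ of degree $d$ on $C$. Let $\mathcal M\to B$ be the family of moduli spaces and $Z\subset\mathcal M$ the stable locus.

By (F2), $\omega_{\mathcal M/B}\otimes\theta^{2n}$ is trivial on each fibre, and hence is trivial after shrinking $B$. So $\mathcal L=\theta^k|_Z$ satisfies
$$\mathcal L^{2n}\cong(\det T_{Z/B})^k.$$
By (F1), this is a chart with $\lambda=k/(2n)\ge0$.

The space $\mathcal M$ is normal, being flat with normal fibres over a smooth base. The complement of $Z$ has codimension at least two, so sections of $\theta^k$ extend across it. Thus $\pi_*\mathcal L=\mathcal V$. By Theorem 2, $D$ is a connection on $\mathcal V$ with scalar curvature. It induces a flat connection on $\mathbb P\mathcal V$.

This connection does not depend on the projective structure, by property 3. Nor does it depend on the extension of $\theta$ or on the displayed isomorphism. Indeed, any two such choices are locally isomorphic, and the isomorphism between the extensions is unique up to a unit of $\mathcal O_B$. Such a unit acts trivially on $\mathbb P\mathcal V$, and $D$ is compatible with isomorphisms of charts.

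### Arbitrary families

Let $(X_Y,L_Y)$ be a family over $Y$. Locally, $X_Y=\phi^*C$ for a map $\phi:Y\to B$ to a Kuranishi base. Choose $L_B$ of degree $d$.

Multiplication by $r$ on the relative Jacobian is surjective and étale. So locally on $Y$ we can write
$$L_Y\cong\phi^*L_B\otimes A^r.$$
Tensoring with $A$ identifies $\phi^*\mathcal M$ with the family of moduli spaces over $Y$. Pull back the flat connection along $\phi$.

To compare two sets of choices, first identify the two Kuranishi families by their universal property. Let $(L_B,A)$ and $(L'_B,A')$ be the remaining data. By étaleness, locally $A'\otimes A^{-1}\cong\phi^*J$ for an $r$-th root $J$ of $L_B\otimes(L'_B)^{-1}$.

Tensoring with $J^{-1}$ identifies the two families of moduli spaces over $B$, compatibly with their identifications over $Y$. It preserves the universal projective bundle, so it underlies an isomorphism of charts. The two connections therefore agree.

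The local connections thus glue to a flat connection on $\mathbb P\mathcal V$. Independence of the choices also gives compatibility with base change and with isomorphisms of families. ∎

## 6. Identification with Hitchin's connection

The second-order part of $Q_1$ involves only the fields $\delta_{x_{-1}}$, which are tangent to the fibres over $B$. Together with property 1, this says that $D$ is a heat operator in the sense of [vGdJ].

To find its symbol, identify a relative cotangent vector at $m$ with a Higgs field $\Phi\in H^0(\operatorname{ad}P_m\otimes K)$, using the matrix trace. The field $\delta_{x_{-1}}$ projects to the class of $x/z_1$, which pairs with $\Phi$ to give $\pm\operatorname{tr}(x\,\Phi(p_1))$. The Killing form is $2r$ times the trace form, so
$$\sum_\alpha\operatorname{tr}(e^\alpha\Phi)^2=\frac1{2r}\operatorname{tr}\Phi^2.$$
By (6), the symbol of $D$ is
$$\Phi\longmapsto-\frac{n}{2r(k+n)}\operatorname{tr}\Phi^2\ \in H^0(K^2)=T^*_bB.$$
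This is a multiple of the quadratic Hitchin map.

For $g\ge3$ and $k>0$, a projective heat operator on $\theta^k$ is unique, because the global differential operators of order at most two on $\theta^k$ are scalars ([Hi]; see also [Ran, §12], [BBMP], [Ou]). Our connection is therefore Hitchin's. This uniqueness result is needed only for the identification and plays no part in the proofs of Theorems 1 and 2.

## References

[ADKP] E. Arbarello, C. De Concini, V. Kac, C. Procesi, *Moduli spaces of curves and representation theory*, Comm. Math. Phys. 117 (1988), 1–36.

[ADW] S. Axelrod, S. Della Pietra, E. Witten, *Geometric quantization of Chern–Simons gauge theory*, J. Differential Geom. 33 (1991), 787–902.

[AG] J. E. Andersen, N. L. Gammelgaard, *The Hitchin–Witten connection and complex quantum Chern–Simons theory*, arXiv:1409.1035.

[BBMP] T. Baier, M. Bolognesi, J. Martens, C. Pauly, *The Hitchin connection in arbitrary characteristic*, J. Inst. Math. Jussieu 22 (2023); arXiv:2002.12288.

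[BK] A. Beilinson, D. Kazhdan, *Flat projective connections*, unpublished manuscript.

[BL] A. Beauville, Y. Laszlo, *Conformal blocks and generalized theta functions*, Comm. Math. Phys. 164 (1994), 385–419.

[BS] A. Beilinson, V. Schechtman, *Determinant bundles and Virasoro algebras*, Comm. Math. Phys. 118 (1988), 651–701.

[BZF] D. Ben-Zvi, E. Frenkel, *Geometric realization of the Segal–Sugawara construction*, in Topology, Geometry and Quantum Field Theory, Cambridge University Press, 2004; arXiv:math/0301206.

[DN] J.-M. Drezet, M. S. Narasimhan, *Groupe de Picard des variétés de modules de fibrés semi-stables sur les courbes algébriques*, Invent. Math. 97 (1989), 53–94.

[Fa] G. Faltings, *Stable G-bundles and projective connections*, J. Algebraic Geom. 2 (1993), 507–568.

[Fe] G. Felder, *The KZB equations on Riemann surfaces*, arXiv:hep-th/9609153.

[FS] D. Friedan, S. Shenker, *The analytic geometry of two-dimensional conformal field theory*, Nuclear Phys. B 281 (1987), 509–545.

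[Hi] N. Hitchin, *Flat connections and geometric quantization*, Comm. Math. Phys. 131 (1990), 347–380.

[KR] V. Kac, A. Raina, *Bombay Lectures on Highest Weight Representations of Infinite Dimensional Lie Algebras*, World Scientific, 1987.

[La] Y. Laszlo, *Hitchin's and WZW connections are the same*, J. Differential Geom. 49 (1998), 547–576.

[Ou] Z. Ouaras, *Parabolic Hitchin connection*, arXiv:2310.02813.

[Ran] Z. Ran, *Jacobi cohomology, local geometry of moduli spaces, and Hitchin's connection*, arXiv:math/0108101. Numbering refers to the 2001 version.

[Se] C. S. Seshadri, *Fibrés vectoriels sur les courbes algébriques*, Astérisque 96 (1982).

[Si] C. Simpson, *Moduli of representations of the fundamental group of a smooth projective variety I*, Publ. Math. IHÉS 79 (1994), 47–129.

[TUY] A. Tsuchiya, K. Ueno, Y. Yamada, *Conformal field theory on universal family of stable curves with gauge symmetries*, Adv. Stud. Pure Math. 19 (1989), 459–566.

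[TW] M. Tuite, M. Welby, *Some properties and applications of Bers quasiforms on Riemann surfaces*, arXiv:2306.08404.

[vGdJ] B. van Geemen, A. J. de Jong, *On Hitchin's connection*, J. Amer. Math. Soc. 11 (1998), 189–228.

[We] G. Welters, *Polarized abelian varieties and the heat equations*, Compositio Math. 49 (1983), 173–194.
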